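\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\DR}{\mathrm{DR}}
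\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sig}{\overline{\Sigma}{}^i_k}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[Rank two cohomology jump loci via parity]{Rank two cohomology jump loci via a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth connected projective variety over $\CC$. We give a short proof of Tran's structure theorem for the components of the rank two cohomology jump loci of $X$. The hardest case is that of a component $Z$ on which the determinant is generically finite. By Simpson's rank one theorem, the locus where the fibers have the wrong number of points has even codimension. It therefore contains no divisor, and this forces the normalization $Z^\nu$ to be a finite \'etale cover of a torus. This step works in every rank. The proof uses neither mixed Hodge or twistor structures nor the decomposition theorem.
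\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth connected complex projective variety $X$ with fundamental group $\pi=\pi_1(X,x)$, and write
\[
R_B(X,x,r)=\Hom(\pi,\GL_r),\qquad M_B(X,r)=R_B(X,x,r)/\!/\GL_r .
\]
Put $h^i(X,\VV)=\dim H^i(X,\VV)$. The cohomology jump loci are the sets
\[
\Sigma^i_k(X,x,r)=\{\VV\in R_B(X,x,r)\mid h^i(X,\VV)\ge k\},
\]
and $\Sig(X,r)$ denotes the reduced image of this set in $M_B(X,r)$.

The subject goes back to Green--Lazarsfeld \cite{GL87,GL91}, who studied the analogous loci in $\mathrm{Pic}^0(X)$. Simpson \cite{Sim93} showed that the components of $\Sig(X,1)$ are torsion translates of subtori. The first step of his argument classifies the subvarieties of $M_B(X,1)$ that are also algebraic in the moduli space of flat line bundles. Schnell \cite{Sch15} applied that classification to holonomic $\mathcal D$-modules on abelian varieties, where the evenness of the resulting codimensions plays an important role.

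In rank two, Corlette--Simpson \cite{CS08} proved that nonrigid Zariski dense representations in $\mathrm{SL}_2$ factor projectively through orbicurves. Building on this, Tran \cite{Tra26} recently described all components of $\Sig(X,2)$ in terms of their general point. Our purpose is to give a simpler proof of that result. Throughout, $Z^\nu$ is the normalization of $Z$, and a \emph{torus} is a variety isomorphic to $(\CC^*)^n$ for some $n\geq0$.

\begin{theorem}[{\cite[Theorem 1.1]{Tra26}}]\label{thm:main}
Let $Z\subseteq\Sig(X,2)$ be an irreducible component, with general point $\rho$.
\begin{enumerate}
\item If $\rho$ is reducible, then $Z\simeq\Sym^2(N)$ or $Z^\nu\simeq N_1\times N_2$, where $N,N_1,N_2$ are translated subtori of $M_B(X,1)$. If $\rho$ is irreducible and projectively dihedral, then either $Z^\nu$ is a torus, or $Z\simeq N/\langle\tau\rangle$ for an involution $\tau$ of a translated torus $N$. If $\rho$ has projective image $A_4$, $S_4$ or $A_5$, or is projectively dense and rigid, then $Z^\nu$ is a torus.
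\item If $\rho$ is projectively dense and nonrigid, then either $Z^\nu$ is a torus, or
\[
Z^\nu\simeq (Q^\nu\times T)/H
\]
for a free action of a finite group $H$. Here $T$ is a torus, and $Q$ is an irreducible component of a fixed-determinant, fixed-inertia locus in $M_B(\cY,2)$ for some proper hyperbolic Deligne--Mumford curve $\cY$.
\end{enumerate}
\end{theorem}

\subsection{Bialgebraic covers of tori}
Call a subset of $M_B(X,r)$ \emph{bialgebraic} if it is Zariski closed for both the Betti and the de Rham structures. Components of jump loci are bialgebraic. The new ingredient is the following statement, which involves no cohomology and holds in all ranks.

\begin{theorem}[Theorem \ref{thm:cover}]\label{thm:intro-cover}
Let $Z\subseteq M_B(X,r)$ be irreducible and bialgebraic, and let $S\subseteq M_B(X,1)$ be the closure of $\det(Z)$. If $\dim Z=\dim S$, then $Z^\nu\to S$ is finite \'etale and $Z^\nu$ is a torus.
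\end{theorem}

Most of \cite{Tra26} is devoted to the corresponding case of Theorem \ref{thm:main}. There, finiteness comes from Sabbah's decomposition theorem and an invariant Grassmannian. For \'etaleness, Tran shows that the branch locus is a union of translated subtori and produces a ramification divisor by purity. That divisor is then excluded using mixed Hodge structures on the completed local rings of jump loci, of their GIT quotients, and of their normalizations.

Our observation is that the subtori in question have \emph{even} dimension, so one of them cannot be a divisor in another. We apply this to the locus where the number of points in a fiber differs from the degree, and obtain finiteness and \'etaleness at once.

\subsection{Outline of the proof}
Theorem \ref{thm:intro-cover} is proved in Section \ref{sec:cover}. It also settles the projectively finite and rigid components. These are treated in Section \ref{sec:abelian}, together with the reducible and dihedral components, which come from rank one jump loci on double covers of $X$.

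Section \ref{sec:nonabelian} deals with projectively dense components for which $\dim Z>\dim S$. The generic representation of such a component acts on a tree, and the theorem of Gromov--Schoen gives a single fibration that works for all of $Z$. This avoids descent from a finite cover and the finiteness theorem for orbifold pencils. The product structure then follows from the Leray spectral sequence, which has only two nonzero columns for general coefficients.

Apart from standard facts and the existence of the de Rham moduli space, we rely on two results: Simpson's rank one theorem (Theorem \ref{thm:simpson}) and the theorem of Gromov--Schoen (Theorem \ref{thm:GS}). The proof in \cite{Tra26} uses the arithmetic refinement of the first, and the results of \cite{CS08} in place of the second.

\subsection{Attribution}
Several elementary steps follow \cite{Tra26}, and we reprove them here. They are the determinant sheet (Lemma \ref{lem:sheet}), the treatment of reducible and dihedral components, and the group $\Pi$ in Proposition \ref{prop:factor}, which is adapted there from \cite{CS08}. The idea of deducing the product structure from a statement like Lemma \ref{lem:leray} is also Tran's. Our proof of that lemma is modelled on rank one arguments such as those of Arapura \cite{Ara97} and Dimca \cite{Dim07}. Producing a tree from a family of representations is due to Culler--Shalen \cite{CS83}. For its combination with Gromov--Schoen, see \cite{CS08} and \cite{Del08}.

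\begin{remark}
We do not reprove the Hodge-theoretic results of \cite[\S3]{Tra26}, or the refinement that certain of the translates are torsion. Neither is part of Theorem \ref{thm:main}.
\end{remark}

\section{Preliminaries}

All varieties and moduli spaces are over $\CC$ and carry their reduced structure. Points of the affine variety $M_B(X,r)$ are semisimple local systems. They are separated by the trace functions $\tr_\gamma$, $\gamma\in\pi$. We write $A=M_B(X,1)$, which is the product of an algebraic torus and a finite group.

\subsection{Betti and de Rham jump loci}
There is a quasi-projective fine moduli space $R_{\DR}(X,x,r)$ of framed algebraic flat bundles, with a good quotient $M_{\DR}(X,r)$ by $\GL_r$. Monodromy gives compatible isomorphisms of complex analytic spaces
\[
R_{\DR}(X,x,r)\simeq R_B(X,x,r),\qquad M_{\DR}(X,r)\simeq M_B(X,r);
\]
see \cite[Theorems 6.13 and 7.1, Proposition 7.8]{Sim94}. We thus regard $M_B(X,r)$ as one analytic space with two algebraic structures. Unless we say otherwise, algebraic terms refer to the Betti structure. Determinants can be formed in families, so $\det\colon M_B(X,r)\to A$ is algebraic for both structures.

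\begin{definition}
A subset of $M_B(X,r)$ is \emph{bialgebraic} if it is Zariski closed for both structures.
\end{definition}

Algebraic and analytic irreducible components agree, so the components of a bialgebraic set are bialgebraic. The Zariski and Euclidean closures of a constructible set agree, so a set that is constructible for both structures has bialgebraic closure.

\begin{lemma}\label{lem:jump}
The set $\Sig(X,r)$ is bialgebraic. Its points are the semisimple $\VV$ with $h^i(X,\VV)\ge k$.
\end{lemma}

\begin{proof}
The differentials of the cellular cochain complex $C^\bullet(X,\VV)$ are matrices of regular functions on $R_B(X,x,r)$. Hence $\Sigma^i_k(X,x,r)$ is closed in $R_B(X,x,r)$.

On $X\times R_{\DR}(X,x,r)$, the relative de Rham complex of the universal flat bundle is a bounded complex of vector bundles whose differentials are linear over the base. Since $X$ is projective, its derived direct image is a perfect complex whose formation commutes with base change. By GAGA and the Poincar\'e lemma, its fibers compute $H^\bullet(X,\VV)$. Hence $\Sigma^i_k(X,x,r)$ is also closed in $R_{\DR}(X,x,r)$.

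Good quotients send closed invariant sets to closed sets, which gives the first assertion. The second holds because the semisimplification of a representation lies in the closure of its orbit.
\end{proof}

\subsection{Rank one theory}

\begin{theorem}[{Simpson \cite[Theorem 3.1(c) and \S2]{Sim93}}]\label{thm:simpson}
An irreducible bialgebraic subset of $A$ is a translate of the subtorus $M_B(\mathrm{Alb}(X)/P,1)$ for some abelian subvariety $P\subseteq\mathrm{Alb}(X)$. In particular, its dimension is even.
\end{theorem}

This formulation can also be found in the introduction of \cite{Sch15}. Together with Lemma \ref{lem:jump} it gives the following.

\begin{coroll}\label{cor:rank1}
The irreducible components of $\Sig(X,1)$ are translated subtori.
\end{coroll}

\subsection{Determinant sheets}\label{sec:sheet}
Let $Z\subseteq M_B(X,2)$ be closed and irreducible, and let $S$ be the closure of $\det(Z)$. The subgroup $A^2$ of squares contains the identity component of $A$, so $S\subseteq\epsilon A^2$ for some torsion character $\epsilon$. Consider
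\[
\Phi\colon M_B(X,2,\det=\epsilon)\times A\to M_B(X,2),\qquad (\WW,\LL)\mapsto\WW\otimes\LL .
\]
Let $C$ be an irreducible component of $\Phi^{-1}(Z)$, and let $T\subseteq A$ be the closure of $\pr_2(C)$.

\begin{lemma}\label{lem:sheet}
The map $C^\nu\to Z^\nu$ is a torsor under a subgroup $H$ of the finite group $A[2]$. If $S$ is a translated subtorus, then so is $T$, and $\dim T=\dim S$.
\end{lemma}

\begin{proof}
The map $q\colon A\to\epsilon A^2$, $\LL\mapsto\epsilon\otimes\LL^{2}$, is an $A[2]$-torsor. The formula $(\VV,\LL)\mapsto(\VV\otimes\LL^{-1},\LL)$ identifies its pullback along $\det\colon Z\to \epsilon A^2$ with $\Phi^{-1}(Z)$. Normalization commutes with \'etale base change, so $\Phi^{-1}(Z)^\nu\to Z^\nu$ is an $A[2]$-torsor. Its connected component $C^\nu$ is a torsor under the stabilizer $H$ of that component.

In particular $\Phi(C)=Z$, so the finite map $q$ sends $T$ onto $S$. Thus $T$ is an irreducible component of $q^{-1}(S)$, of dimension $\dim S$. If $S$ is a translated subtorus, then $q^{-1}(S)$ is a coset of an algebraic subgroup of $A$, and its components are translated subtori.
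\end{proof}

\section{Bialgebraic geometry of $M_B$}\label{sec:cover}

In this section we prove Theorem \ref{thm:intro-cover}. We begin with a general criterion.

\subsection{Counting points in fibers}

\begin{lemma}\label{lem:count}
Let $g\colon Z\to S$ be a dominant, generically finite morphism of degree $d$ between irreducible affine varieties, with $S$ smooth. Suppose that outside a closed subset $B\subset S$ of codimension at least two, every fiber of $g$ has exactly $d$ points. Then $Z^\nu\to S$ is finite \'etale.
\end{lemma}

\begin{proof}
Let $\bar g\colon\overline Z\to S$ be the normalization of $S$ in the field $\CC(Z)$. It is finite, and $Z^\nu\to S$ factors through a birational morphism $j\colon Z^\nu\to\overline Z$. Over $S\setminus B$, the fibers of $Z^\nu\to S$ are finite and have at least $d$ points. By Zariski's main theorem, $j$ is an open immersion over $S\setminus B$.

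Fix $t\in S\setminus B$, and choose $a\in\cO(\overline Z)$ separating the points of $\bar g^{-1}(t)$. The minimal polynomial of $a$ over $\CC(S)$ has coefficients in $\cO(S)$ and degree at most $d$. Its specialization at $t$ has at least $\#\bar g^{-1}(t)\ge d$ distinct roots. Therefore $\#\bar g^{-1}(t)=d$, so this fiber lies in the image of $j$. Moreover, the polynomial has degree $d$ and its discriminant does not vanish at $t$. Over a neighborhood of $t$, the variety $\Spec\cO(S)[a]$ is thus \'etale, hence normal, hence equal to $\overline Z$. We conclude that over $S\setminus B$ the map $j$ is an isomorphism and $\bar g$ is \'etale.

The set $\bar g^{-1}(B)$ has codimension at least two in the normal variety $\overline Z$. By purity of the branch locus \cite[Tag 0BMB]{Stacks}, $\bar g$ is \'etale everywhere. Regular functions extend across $\bar g^{-1}(B)$ and $Z^\nu$ is affine, so $j^{-1}$ extends to a morphism $\overline Z\to Z^\nu$. This morphism is inverse to $j$ on dense open sets, and hence everywhere.
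\end{proof}

\subsection{Finiteness and \'etaleness of $Z^\nu\to S$}

\begin{theorem}\label{thm:cover}
Let $Z\subseteq M_B(X,r)$ be irreducible and bialgebraic. Then the closure $S$ of $\det(Z)$ is a translated subtorus of $A$. If $\dim Z=\dim S$, then $Z^\nu\to S$ is finite \'etale and $Z^\nu$ is a torus.
\end{theorem}

\begin{proof}
By Chevalley's theorem, $\det(Z)$ is constructible for both structures. So $S$ is irreducible and bialgebraic. By Theorem \ref{thm:simpson}, it is a translated subtorus of even dimension.

Suppose $\dim Z=\dim S$, and let $d$ be the degree of $\det\colon Z\to S$. Put
\[
E=\{t\in S\mid \#(Z\cap{\det}^{-1}(t))\neq d\},
\]
where infinite fibers are allowed. For each $n$, the set of $t$ whose fiber has at least $n$ points is the image of the complement of the diagonals in the $n$-fold fiber product $Z\times_S\dots\times_SZ$. This description is valid in either algebraic structure, so $E$ is constructible for both. Its closure $B$ is therefore bialgebraic, and $B\ne S$ because the general fiber has $d$ points.

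By Theorem \ref{thm:simpson} again, every component of $B$ has even dimension. Hence $B$ has codimension at least two in $S$, and Lemma \ref{lem:count} shows that $Z^\nu\to S$ is finite \'etale. Finally, a connected finite \'etale cover of $(\CC^*)^n$ is determined by a finite index subgroup of $\ZZ^n$, and every such subgroup is realized by an isogeny of tori.
\end{proof}

\section{Virtually abelian and rigid projective types}\label{sec:abelian}

From now on, $Z$ is an irreducible component of $\Sig(X,2)$ and $S$ is the closure of $\det(Z)$. By Lemma \ref{lem:jump}, $Z$ is bialgebraic.

\subsection{The type of a general point}
A proper algebraic subgroup of $\PGL_2(\CC)$ fixes a point of $\PP^1$, preserves a pair of points, or is conjugate to one of the standard groups $A_4$, $S_4$, $A_5$ (see \cite{NPT08}). So a semisimple $\rho\colon\pi\to\GL_2(\CC)$, with projectivization $\bar\rho$, has exactly one of the following types, labelled as in \cite{Tra26}:
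\begin{description}
\item[(A)] $\rho$ is a sum of two characters;
\item[(B)] $\rho$ is irreducible and preserves a pair of lines (projectively dihedral);
\item[(C)] the image of $\bar\rho$ is $A_4$, $S_4$ or $A_5$;
\item[(D)] $\bar\rho$ is Zariski dense and rigid, that is, isolated in $M_B(X,\PGL_2)$;
\item[(E)] $\bar\rho$ is Zariski dense and not rigid.
\end{description}

We treat the first two types together. Let $p\colon X_p\to X$ be one of the finitely many \'etale double covers of $X$, \emph{possibly disconnected}. Let $A_p$ be the variety of rank one local systems on $X_p$, and let $\tau$ be the involution of $A_p$ given by the deck transformation. For the disconnected cover, $A_p=A\times A$ and $\tau$ swaps the factors.

Let $\mathfrak D_p$ be the image of $p_*\colon A_p\to M_B(X,2)$. For the disconnected cover this is the locus of type \textbf{(A)}. The points of type \textbf{(B)} are the irreducible representations induced from index two subgroups, so they are the irreducible points of the other $\mathfrak D_p$.

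\begin{lemma}\label{lem:embed}
The map $p_*$ induces a closed embedding $A_p/\langle\tau\rangle\to M_B(X,2)$.
\end{lemma}

\begin{proof}
The ring $\cO(A_p)$ has a basis of evaluation functions $e_u$, $u\in H_1(X_p,\ZZ)$, and its $\tau$-invariants are spanned by the sums $e_u+e_{\tau u}$. If $X_p$ is connected, then $u$ is the class of some $\gamma\in\pi_1(X_p)\subset\pi$, and $e_u+e_{\tau u}$ is the pullback of $\tr_\gamma$. Otherwise $u$ is given by a pair $\gamma,\delta\in\pi$, and $e_u+e_{\tau u}$ is the function
\[
(\chi_1,\chi_2)\mapsto\chi_1(\gamma)\chi_2(\delta)+\chi_1(\delta)\chi_2(\gamma).
\]
This is the pullback of $\tr_\gamma\tr_\delta-\tr_{\gamma\delta}$. In both cases the map on coordinate rings is onto.
\end{proof}

Let $\PP\colon M_B(X,2)\to M_B(X,\PGL_2)$ denote projectivization.

\begin{lemma}\label{lem:type}
The type is constant on a dense open subset of $Z$. If this type is \textbf{(A)} or \textbf{(B)}, then $Z$ lies in some $\mathfrak D_p$. If it is \textbf{(C)} or \textbf{(D)}, then $\PP$ is constant on $Z$.
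\end{lemma}

\begin{proof}
The sets $\mathfrak D_p$ are closed. If one of them contains $Z$, then either all of $Z$ has type \textbf{(A)}, or a dense open subset has type \textbf{(B)}. Otherwise the types \textbf{(A)} and \textbf{(B)} do not occur on a dense open subset $Z^\circ$.

In that case, if $\PP$ is constant on $Z$, the points of $Z^\circ$ have conjugate projectivizations and hence the same type. If $\PP$ is not constant, the connected set $\PP(Z)$ contains no isolated point of $M_B(X,\PGL_2)$, so type \textbf{(D)} does not occur. Since $\pi$ is finitely generated, type \textbf{(C)} occurs in only finitely many fibers of $\PP$. The general point then has type \textbf{(E)}.
\end{proof}

\subsection{Reducible and dihedral components}

\begin{prop}\label{prop:AB}
If the general point of $Z$ has type \textbf{(A)}, then $Z\simeq\Sym^2(N_1)$ or $Z^\nu\simeq N_1\times N_2$ for translated subtori $N_1,N_2\subseteq A$. If it has type \textbf{(B)}, then $Z\simeq N/\langle\tau\rangle$ or $Z^\nu\simeq N$ for a translated subtorus $N$ of some $A_p$.
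\end{prop}

\begin{proof}
Choose $p$ with $Z\subseteq\mathfrak D_p$, taking the disconnected cover in type \textbf{(A)}. Since $h^i(X,p_*\LL)=h^i(X_p,\LL)$, the set $\Sig(X,2)\cap\mathfrak D_p$ is the image of
\[
J=\{\LL\in A_p\mid h^i(X_p,\LL)\ge k\}.
\]
The map $p_*$ is finite and $Z$ is a component of $\Sig(X,2)$, so $Z=p_*N$ for a component $N$ of $J$. If $X_p$ is connected, $N$ is a translated subtorus by Corollary \ref{cor:rank1} applied to $X_p$. If not, then
\[
J=\bigcup_{a+b=k}\overline\Sigma{}^i_a(X,1)\times\overline\Sigma{}^i_b(X,1),
\]
and the same corollary gives $N=N_1\times N_2$ with $N_1,N_2$ translated subtori.

If $\tau N=N$, then $Z\simeq N/\langle\tau\rangle$ by Lemma \ref{lem:embed}. For the disconnected cover this means that $N_1=N_2$ and $Z\simeq\Sym^2(N_1)$. If $\tau N\ne N$, the finite map $N\to Z$ is injective outside the proper closed subset $N\cap\tau N$. It is then birational, and so it is the normalization.
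\end{proof}

\subsection{Finite and rigid components}
For $\gamma\in\pi$, define a regular function on $M_B(X,2)$ by
\[
\kappa_\gamma(\rho)=(\tr\rho(\gamma))^2/\det\rho(\gamma).
\]
It factors through $\PP$.

\begin{prop}\label{prop:CD}
If every $\kappa_\gamma$ is constant on $Z$, then $\dim Z=\dim S$ and $Z^\nu$ is a torus. This applies whenever the general point of $Z$ has type \textbf{(C)} or \textbf{(D)}.
\end{prop}

\begin{proof}
On an irreducible component of a fiber of $\det\colon Z\to S$, each $\tr_\gamma^2$ is constant, and hence so is each $\tr_\gamma$. Such a component is therefore a point. Thus $\dim Z=\dim S$, and Theorem \ref{thm:cover} applies. The last assertion follows from Lemma \ref{lem:type}.
\end{proof}

\section{Nonabelian components}\label{sec:nonabelian}

It remains to consider $Z$ with general point of type \textbf{(E)}. If $\dim Z=\dim S$, then $Z^\nu$ is a torus by Theorem \ref{thm:cover}. We therefore assume in this section that the general point of $Z$ is projectively dense and that
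\begin{equation}\label{eq:big}
\dim Z>\dim S .
\end{equation}
Take $\epsilon$, $C$ and $T$ as in Section \ref{sec:sheet}. By Theorem \ref{thm:cover} and Lemma \ref{lem:sheet}, $T$ is a translated subtorus and $\dim C>\dim T$.

\subsection{Local systems on quotient curves}\label{sec:DM}
Let a finite group $G$ act, not necessarily faithfully, on a smooth connected projective curve $Y$ of genus at least two. Then $\cY=[Y/G]$ is a proper hyperbolic Deligne--Mumford curve. Local systems on $\cY$ can be viewed as $G$-equivariant local systems on $Y$, or as representations of $\pi_1(\cY)$, which is an extension of $G$ by $\pi_1(Y)$. Put $M_B(\cY,2)=\Hom(\pi_1(\cY),\GL_2)/\!/\GL_2$.

For $y\in Y$, the stabilizer $G_y$ acts on the stalk $\WW_y$ of a local system $\WW$ on $\cY$. A \emph{fixed-inertia locus} in $M_B(\cY,2)$ is obtained by prescribing the isomorphism classes of all these $G_y$-modules. Each $G_y$ acts through a finite subgroup of $\pi_1(\cY)$, and the trace of an element of finite order takes only finitely many values. Hence
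\begin{equation}\label{eq:inertia}
\text{the class of the $G_y$-module $\WW_y$ is locally constant on $M_B(\cY,2)$.}
\end{equation}
In particular, an irreducible component of a fixed-determinant locus is automatically a component of a fixed-determinant, fixed-inertia locus.

\subsection{A factorization theorem following Gromov--Schoen}
Let $\HH$ be the upper half-plane and $\widetilde X$ the universal cover of $X$. We use the theorem of Gromov--Schoen \cite{GS92} (see also \cite{Sun03}) in the form stated in \cite[Theorem 25]{Nic21}. The tree need not be locally finite.

\begin{theorem}[Gromov--Schoen]\label{thm:GS}
Suppose that $\pi$ acts minimally on a simplicial tree which is neither a point nor a line, and fixes no end. Then there are a cocompact lattice $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ and a surjective holomorphic map $f$ from $X$ to the orbifold $[\HH/\Gamma]$, such that $f_*\colon\pi\to\Gamma$ is onto and $\ker f_*$ acts trivially on the tree.
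\end{theorem}

As a map of orbifolds, $f$ lifts to an $f_*$-equivariant holomorphic map $\tilde f\colon\widetilde X\to\HH$.

\begin{lemma}\label{lem:scalar}
There is a surjective holomorphic map $f\colon X\to[\HH/\Gamma]$, with $\Gamma$ a cocompact lattice and $f_*$ onto, such that $\ker f_*$ acts by scalars in every $\VV\in Z$.
\end{lemma}

\begin{proof}
The components of the preimage of $Z$ in $R_B(X,x,2)$ are closed and $\GL_2$-invariant, so one of them, say $R$, maps onto $Z$. Let $K=\CC(R)$, and let
\[
\rho\colon\pi\to\GL_2(\cO(R))\subset\GL_2(K)
\]
be the tautological representation. Its image is not solvable, because some specialization of $\rho$ is projectively dense.

By \eqref{eq:big} and Proposition \ref{prop:CD}, some $\kappa_\gamma$ is nonconstant on $R$. It has a pole along a prime divisor of a normal projective model of $R$. This gives a discrete valuation $v$ of $K$ with
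\[
2v(\tr\rho(\gamma))<v(\det\rho(\gamma)).
\]
By the Newton polygon, the eigenvalues of $\rho(\gamma)$ lie in the completion $K_v$ and have different valuations. So $\gamma$ acts hyperbolically on the Bruhat--Tits tree of $\PGL_2(K_v)$, whose set of ends is $\PP^1(K_v)$ \cite[Chapter II, \S1]{Ser80}. We subdivide the edges to remove inversions.

Let $\cT$ be the minimal $\pi$-invariant subtree, which is the union of the axes of the hyperbolic elements. The stabilizer in $\GL_2(K_v)$ of a point or a pair of points of $\PP^1(K_v)$ is solvable. Hence $\pi$ fixes no end and $\cT$ is not a line; in particular $\cT$ has at least three ends. Apply Theorem \ref{thm:GS} to $\cT$. For $n\in\ker f_*$, the matrix $\rho(n)$ fixes three points of $\PP^1(K_v)$, so it is scalar. Its specializations at all points of $R$ are then scalar as well.
\end{proof}

\begin{prop}\label{prop:factor}
There are a curve $\cY=[Y/G]$ as in Section \ref{sec:DM}, a nonconstant morphism $s\colon X\to\cY$ which is onto on fundamental groups, and a component $Q$ of a fixed-determinant, fixed-inertia locus in $M_B(\cY,2)$, such that
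\[
s^*Q\subseteq M_B(X,2,\det=\epsilon),\qquad C\subseteq s^*Q\times T .
\]
\end{prop}

\begin{proof}
Take $f$ from Lemma \ref{lem:scalar}. For $(\WW,\LL)\in C$, each $n\in\ker f_*$ acts on $\WW$ by a scalar $\lambda(n)=\frac12\tr_n(\WW)$, and $\lambda(n)^2=\epsilon(n)$. Since $C$ is connected, the character $\lambda$ of $\ker f_*$ does not depend on the point of $C$. Since $\epsilon$ is torsion, $\lambda$ has finite image.

For any $\WW\in\pr_1(C)$, the group $\ker\lambda$ is the kernel of $(f_*,\WW)\colon\pi\to\Gamma\times\GL_2(\CC)$. So $\Pi=\pi/\ker\lambda$ is a finitely generated linear group, it maps onto $\Gamma$ with finite kernel, and every $\WW\in\pr_1(C)$ factors through it. In particular, $\epsilon$ factors through $\Pi$.

By Selberg's lemma, $\Pi$ has a torsion-free normal subgroup $\Pi_0$ of finite index. It embeds in $\Gamma$, so $Y=\HH/\Pi_0$ is a smooth projective curve of genus at least two, with an action of $G=\Pi/\Pi_0$. The stack $\cY=[Y/G]=[\HH/\Pi]$ has fundamental group $\Pi$. Let $X'\to X$ be the \'etale $G$-cover defined by $\pi\to G$. Then $\tilde f$ descends to a $G$-equivariant holomorphic map $s'\colon X'\to Y$, which is algebraic by GAGA. Its quotient $s\colon X\to\cY$ induces the surjection $\pi\to\Pi$.

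This surjection makes $s^*\colon M_B(\cY,2)\to M_B(X,2)$ a closed embedding. The irreducible set $\pr_1(C)$ lies in the image of $M_B(\cY,2,\det=\epsilon)$, hence in the image of one of its components $Q$. By \eqref{eq:inertia}, $Q$ has the required form.
\end{proof}

\subsection{$C$ is a product}
We identify $Q$ with $s^*Q$, and keep the map $s'\colon X'\to Y$ from the last proof.

\begin{lemma}\label{lem:leray}
For each $\LL\in A$ there is a finite set $F\subseteq Q$ such that $h^i(X,s^*\WW\otimes\LL)$ takes the same value at all irreducible $\WW\in Q\setminus F$.
\end{lemma}

\begin{proof}
Let $\LL'$ be the pullback of $\LL$ to $X'$, and put $\cF^m=R^ms'_*\LL'$. These are $G$-equivariant constructible sheaves on $Y$, and only finitely many of them are nonzero. Choose a finite $G$-stable set $\Delta\subset Y$ such that all of them are locally constant on $U=Y\setminus\Delta$. Taking $G$-invariants in the Leray spectral sequence of $s'$, and using the projection formula, we get
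\[
E_2^{a,m}=H^a(Y,\WW\otimes\cF^m)^G\ \Longrightarrow\ H^{a+m}(X,s^*\WW\otimes\LL).
\]

The map $\pi_1([U/G])\to\pi_1(\cY)$ is onto, because $\pi_1(U)\to\pi_1(Y)$ is. So if $\WW$ is irreducible, then $\WW|_U$ is an irreducible equivariant local system, and it determines $\WW$. Let $F$ be the set of irreducible $\WW\in Q$ for which $\WW^\vee|_U$ is a composition factor of one of the equivariant local systems $\cF^m|_U$. This set is finite. For irreducible $\WW\in Q\setminus F$ we have
\begin{align}
H^0(U,\WW\otimes\cF^m)^G&=\Hom_G(\WW^\vee|_U,\cF^m|_U)=0,\label{eq:h0}\\
E_2^{2,m}=H^2_c(U,\WW\otimes\cF^m)^G&=\Hom_G(\cF^m|_U,\WW^\vee|_U)^\vee=0,\label{eq:h2}
\end{align}
where the second line uses Poincar\'e duality on $U$. By \eqref{eq:h2} the spectral sequence degenerates, and
\[
h^i(X,s^*\WW\otimes\LL)=\dim E_2^{0,i}+\dim E_2^{1,i-1}.
\]

By \eqref{eq:h0}, every invariant section of $\WW\otimes\cF^m$ is supported on $\Delta$. Therefore
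\begin{equation}\label{eq:e0}
\dim E_2^{0,m}=\sum_{y\in\Delta/G}\dim\big(\WW_y\otimes H^0_{\{y\}}(Y,\cF^m)\big)^{G_y}.
\end{equation}
Next, choose a $G$-stable triangulation of $Y$ whose vertices include $\Delta$, and in which the stabilizer of each simplex fixes it pointwise. Let $y(\sigma)$ be the barycenter of the simplex $\sigma$. The sheaf $\WW\otimes\cF^m$ is constant on each open simplex, so its cohomology is computed by simplicial cochains with values in the stalks at the points $y(\sigma)$. The Euler characteristic of the invariant cochains is
\begin{equation}\label{eq:chi}
\dim E_2^{0,m}-\dim E_2^{1,m}=\sum_{\sigma\bmod G}(-1)^{\dim\sigma}\dim\big(\WW_{y(\sigma)}\otimes\cF^m_{y(\sigma)}\big)^{G_{y(\sigma)}} .
\end{equation}
By \eqref{eq:inertia}, the right-hand sides of \eqref{eq:e0} and \eqref{eq:chi} do not depend on $\WW\in Q$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:product}
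We have $C=Q\times T$. Consequently $Z^\nu\simeq(Q^\nu\times T)/H$, where $H\subseteq A[2]$ acts freely.
\end{prop}

\begin{proof}
Let $C^\circ\subseteq C$ be the dense open set on which $\WW$ is irreducible, and let $\LL\in\pr_2(C^\circ)$. Since $\dim C^\circ>\dim T$, the fiber of $C^\circ$ over $\LL$ is infinite. It thus contains a point $(\WW,\LL)$ with $\WW$ outside the set $F$ of Lemma \ref{lem:leray}. As $s^*\WW\otimes\LL\in Z$, the common value in that lemma is at least $k$. The irreducible points of $Q\setminus F$ form a nonempty open subset of $Q$, and $\Sig(X,2)$ is closed. Hence $\Phi(Q\times\{\LL\})\subseteq\Sig(X,2)$.

Since $\pr_2(C^\circ)$ is dense in $T$, we get
\[
Z=\Phi(C)\subseteq\Phi(Q\times T)\subseteq\Sig(X,2).
\]
The set $\Phi(Q\times T)$ is irreducible and $Z$ is a component, so $\Phi(Q\times T)=Z$. Then $C\subseteq Q\times T\subseteq\Phi^{-1}(Z)$, and since $C$ is a component of $\Phi^{-1}(Z)$, we get $C=Q\times T$. As $T$ is smooth, $C^\nu=Q^\nu\times T$. Lemma \ref{lem:sheet} gives the last assertion.
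\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:type}, the general point of $Z$ has a well-defined type. Part (1) follows from Propositions \ref{prop:AB} and \ref{prop:CD}. Part (2) follows from Theorem \ref{thm:cover} when $\dim Z=\dim S$, and from Propositions \ref{prop:factor} and \ref{prop:product} when $\dim Z>\dim S$.
\end{proof}

\begin{thebibliography}{NPT08}

\bibitem[Ara97]{Ara97}
D. Arapura, \emph{Geometry of cohomology support loci for local systems. I}, J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem[CS08]{CS08}
K. Corlette and C. Simpson, \emph{On the classification of rank-two representations of quasiprojective fundamental groups}, Compos. Math. \textbf{144} (2008), 1271--1331.

\bibitem[CS83]{CS83}
M. Culler and P. B. Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. (2) \textbf{117} (1983), 109--146.

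\bibitem[Del08]{Del08}
T. Delzant, \emph{Trees, valuations and the Green--Lazarsfeld set}, Geom. Funct. Anal. \textbf{18} (2008), 1236--1250.

\bibitem[Dim07]{Dim07}
A. Dimca, \emph{Characteristic varieties and constructible sheaves}, arXiv:math/0702871 (2007).

\bibitem[GL87]{GL87}
M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[GL91]{GL91}
M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991), 87--103.

\bibitem[GS92]{GS92}
M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES \textbf{76} (1992), 165--246.

\bibitem[NPT08]{NPT08}
K. A. Nguyen, M. van der Put and J. Top, \emph{Algebraic subgroups of $\GL_2(\CC)$}, Indag. Math. (N.S.) \textbf{19} (2008), 287--297.

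\bibitem[Nic21]{Nic21}
F. Nicol\'as, \emph{On finitely generated normal subgroups of K\"ahler groups}, arXiv:2102.01128 (2021).

\bibitem[Sch15]{Sch15}
C. Schnell, \emph{Holonomic D-modules on abelian varieties}, Publ. Math. IH\'ES \textbf{121} (2015), 1--55.

\bibitem[Ser80]{Ser80}
J.-P. Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\bibitem[Sim93]{Sim93}
C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 361--401.

\bibitem[Sim94]{Sim94}
C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES \textbf{80} (1994), 5--79.

\bibitem[Stacks]{Stacks}
The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Sun03]{Sun03}
X. Sun, \emph{Regularity of harmonic maps to trees}, Amer. J. Math. \textbf{125} (2003), 737--771.

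\bibitem[Tra26]{Tra26}
Q. A. Tran, \emph{Rank two cohomology jump loci on projective varieties}, arXiv:2610.36251 (2026).

\end{thebibliography}

\end{document}
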